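# Linear systems on cycles and necklaces: a bijection for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brauner, Glebe and Perkinson showed that each complete linear system of degree $k$ on the $n$-cycle is equinumerous with a set of necklaces with $n$ black and $k$ white beads. They gave a bijection when $\gcd(n,k)=1$ and asked for one in general. We construct a bijection for all $n$, all $k$ and all divisor classes. It and its inverse take $O(n^2)$ arithmetic operations, however large $k$ is. The construction also solves Chan's problem of matching zero-sum subsets with necklaces while preserving size, and Ahlbach and Swanson's problem of matching the major index with the flex statistic on words.

## 1. Introduction

### The problem

Let $\sigma(w_1\cdots w_N)=w_Nw_1\cdots w_{N-1}$ be the rotation of words of length $N\ge1$. A *necklace* $[w]$ is an orbit of $\sigma$. Its *frequency* is $\operatorname{fr}[w]=N/\#[w]$, the largest $f$ such that $w$ is an $f$-th power. Let $\mathcal N(n,k)$ be the set of necklaces with $n$ ones (black beads) and $k$ zeros (white beads). The *code* of $[10^{x_1}\cdots10^{x_n}]$ is the necklace $[x_1\cdots x_n]$.

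Let $C_n$ be the cycle with vertices $v_1,\dots,v_n$, indexed modulo $n$. Put $q=v_n$ and $D_j=v_j-q$. Every divisor of degree $k$ on $C_n$ is linearly equivalent to some $D_j+kq$. Identify the effective divisors of degree $k$ with
$$X(n,k)=\{x\in\mathbb Z_{\ge0}^n: x_1+\dots+x_n=k\},\qquad\text{and put}\quad s(x)=\sum_{i=1}^n i\,x_i .$$
By [BGP, Lemma 6.6], the complete linear systems are
$$|D_j+kq|=\{x\in X(n,k): s(x)\equiv j \pmod n\}. \tag{1}$$
Using invariant theory, Brauner, Glebe and Perkinson proved [BGP, Corollary 6.4] that
$$\#|D_j+kq|=\#\{\nu\in\mathcal N(n,k): \operatorname{fr}\nu\mid j\}. \tag{2}$$
They state the condition on $\nu$ in the equivalent form that its period is divisible by $(n+k)/\gcd(n,k,j)$.

### Previous results

The bijection theorem [BGP, Theorem 6.7] proves (2) bijectively when $\gcd(n,k)=1$. Problem I in [BGP, §8] asks for a bijection for arbitrary $n$ and $k$. The best further results I know are the following.

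* Oh and Park [OP] gave a bijection when $j=0$ and $n$ or $k$ is prime. They left general $n$ open, even for $j=0$.
* Han and Zhang [HZ] gave bijections between necklaces and zero-sum sequences in finite abelian groups, again assuming coprimality.
* Answering a question of Stanley, Chan [Ch] matched the binary necklaces of odd length $N$ with the zero-sum subsets of $\mathbb Z/N$. See [Ch, LZ] for more colors. Chan's map does not send the number of ones to the size of the subset. Dougherty-Bliss and Elizalde [DE] determined exactly when the size-refined identity holds for an arbitrary residue, and list the size-preserving bijection as open [DE, Problem 2.2].
* Ahlbach and Swanson [AS1], refining a cyclic sieving theorem of Reiner, Stanton and White [RSW], proved an analogue of (2) for the major index on words over any alphabet. Their proof is not fully bijective, and they ask for a bijection [AS1, §§1, 8].

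### New results

**Theorem A.** *For all $n\ge2$ and $k\ge0$, the map $\Phi$ constructed in Section 3, from effective divisors of degree $k$ on $C_n$ to $\mathcal N(n,k)$, has the following properties.*

1. *For every $j$, it restricts to a bijection*
$$|D_j+kq|\longrightarrow\{\nu\in\mathcal N(n,k):\operatorname{fr}\nu\mid j\}.$$
*In particular, it maps $|kq|$ bijectively onto $\mathcal N(n,k)$.*
2. *Adding $nq$ to $E$ adds $1$ to every entry of the code of $\Phi(E)$. The least entry of that code is $\lfloor E(q)/n\rfloor$.*
3. *If necklaces are stored by their codes, these bijections and their inverses can be computed with $O(n^2)$ arithmetic operations on integers of $O(\log(n+k))$ bits.*

This removes the coprimality hypothesis from the bijection theorem of [BGP]. It solves their Problem I and answers the question of Oh and Park.

**Theorem B.** *Let $N\ge1$, $0\le k\le N$ and $j\in\mathbb Z$. There is an explicit bijection from the $k$-subsets of $\{1,\dots,N\}$ with sum $\equiv j\pmod N$ to the necklaces in $\mathcal N(k,N-k)$ whose frequency divides $j-\binom{k+1}2$.*

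*Whenever these subsets are equinumerous with the necklaces in $\mathcal N(k,N-k)$ whose frequency divides $j$, the map is a bijection onto the latter set. This happens in particular if $N$ or $k$ is odd.*

The case of odd $N$ and $j=0$ solves [DE, Problem 2.2].

Now let $w=w_1\cdots w_N$ be a word in the positive integers. Its major index $\operatorname{maj}w$ is the sum of all $i<N$ with $w_i>w_{i+1}$. A *cyclic descent* is an index $i\le N$ with $w_i>w_{i+1}$, where $w_{N+1}=w_1$.

Say that two words have the same *type* if they have the same content and, for each $i$, their subwords of letters $\le i$ have the same number of cyclic descents. In the language of [AS1], they have the same content and cyclic descent type. Following [AS1], put $\operatorname{flex}w=\ell\cdot\operatorname{fr}[w]$ if $w$ is the $\ell$-th smallest word of $[w]$ in lexicographic order.

**Theorem C.** *There is an explicit type-preserving bijection $\varphi$ on words of length $N$ such that*
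$$\operatorname{flex}\varphi(w)\equiv\operatorname{maj}w\pmod N.$$
*It can be computed with $O(N^3)$ operations.*

This solves the problem of Ahlbach and Swanson.

The proofs use no counting formula, so they also reprove the underlying identities. They use three known ideas:

* the cut of a binary word from the standard proof of the $q$-Vandermonde identity;
* the orbit decomposition of a product of two necklaces, as in Metropolis and Rota [MR];
* for Theorem C, insertion into runs and falls [AS1, §5].

The key step is Lemma 2. It matches the ways of splitting a residue between two necklaces with the ways of rotating one necklace against the other.

## 2. Sieves

All alphabets are totally ordered, with pairs and blocks of letters ordered lexicographically. We write $\bar\nu$ for the least word in a necklace $\nu$.

Let $W$ be a rotation-closed set of words of length $N$, and let $s:W\to\mathbb Z$. For $j\in\mathbb Z$, put $W_j=\{w\in W:s(w)\equiv j\pmod N\}$.

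**Definition.** A *sieve* for $(W,s)$ is a map $W\to W/\sigma$ that restricts, for every $j\in\mathbb Z$, to a bijection
$$W_j\longrightarrow\{\nu\in W/\sigma:\operatorname{fr}\nu\mid j\}.$$

Every frequency divides $N$, so it suffices to check this for $0\le j<N$. We use two immediate facts.

**(S)** If $c$ is divisible by every frequency occurring in $W$, then a sieve for $(W,s)$ is also a sieve for $(W,\pm s+c)$.

**(F)** If a cyclic word is cut into blocks by a rotation-invariant rule, then the cyclic sequence of blocks has the same rotational symmetries, and hence the same frequency. For example, a binary necklace and its code have the same frequency.

Say that $(W,s)$ has *step* $h$ if $s(\sigma w)\equiv s(w)+h\pmod N$ for all $w\in W$. The first lemma lets us change the word length, and with it the modulus. Its case $d=1$ is the rotation argument of [BGP].

**Lemma 1.** *Let $(W,s)$ and $(W',s')$ have word lengths $N,N'$ and steps $h,h'$, where $\gcd(N,h)=\gcd(N',h')=d$. Let $\nu\mapsto\nu'$ be a frequency-preserving bijection $W/\sigma\to W'/\sigma$ such that*
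$$s(w)\equiv s'(w')\pmod d\qquad\text{for all }w\in\nu,\ w'\in\nu'.$$
*Then a sieve for either pair explicitly gives a sieve for the other.*

*Proof.* Let $\nu$ have frequency $f$. Since $\sigma^{N/f}$ fixes $\bar\nu$, we have $N\mid hN/f$. Thus $f\mid h$, and so $f\mid d$.

List the words of $\nu$ as $\sigma^t\bar\nu$ for $0\le t<N/f$. Divide the list into $d/f$ consecutive segments of length $N/d$. The order of $h$ in $\mathbb Z/N$ is $N/d$. Hence, on each segment, $s$ takes exactly once every residue modulo $N$ that is congruent to $s(\bar\nu)$ modulo $d$. In the same way, $\nu'$ is divided into $d/f$ segments of length $N'/d$.

Fix an integer $j$. If $j\not\equiv s(\bar\nu)\pmod d$, then $\nu\cap W_j$ and $\nu'\cap W'_j$ are both empty. Otherwise each contains exactly one word from each of its $d/f$ segments. Match the word in the $i$-th segment of $\nu$ with the word in the $i$-th segment of $\nu'$. This defines a bijection $\kappa_j:W_j\to W'_j$.

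Identify $\nu$ with $\nu'$. If $\Phi'$ is a sieve for $(W',s')$, then
$$w\mapsto\Phi'(\kappa_j(w)),\qquad j=s(w)\bmod N\in\{0,\dots,N-1\},$$
is a sieve for $(W,s)$. The hypotheses are symmetric, which gives the other direction. ∎

Let $Y$ and $Z$ be rotation-closed sets of words of the same length $r$. Regard $(y,z)\in Y\times Z$ as the word of length $r$ with letters $(y_i,z_i)$. For $\lambda\in Y/\sigma$, $\mu\in Z/\sigma$ and $0\le a<r$, define
$$\lambda*_a\mu=\big[(\bar\lambda,\ \sigma^{\lfloor a/L\rfloor}\bar\mu)\big],\qquad L=\operatorname{lcm}(\operatorname{fr}\lambda,\operatorname{fr}\mu).$$

**Lemma 2.** *For every $j\in\mathbb Z$, the map $(\lambda,\mu,a)\mapsto\lambda*_a\mu$ is a bijection from*
$$T_j(Y,Z)=\{(\lambda,\mu,a): 0\le a<r,\ \ \operatorname{fr}\lambda\mid j-a,\ \ \operatorname{fr}\mu\mid a\}$$
*to the set of necklaces of $Y\times Z$ whose frequency divides $j$.*

*Proof.* Fix $\lambda$ and $\mu$, with frequencies $f$ and $g$. Under the rotation action of $\mathbb Z$, their words have stabilizers $(r/f)\mathbb Z$ and $(r/g)\mathbb Z$. These subgroups have sum $(r/L)\mathbb Z$ and intersection $(r/\gcd(f,g))\mathbb Z$. Therefore $\lambda\times\mu$ is the disjoint union of the necklaces
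$$[(\bar\lambda,\sigma^t\bar\mu)],\qquad 0\le t<r/L,$$
each of frequency $\gcd(f,g)$.

The congruences $a\equiv j\pmod f$ and $a\equiv0\pmod g$ have a common solution exactly when $\gcd(f,g)\mid j$. In that case the solutions form one residue class modulo $L$. So $a\mapsto\lfloor a/L\rfloor$ maps the solutions with $0\le a<r$ bijectively onto $\{0,\dots,r/L-1\}$. ∎

**Corollary 3.** *Sieves $\Phi_Y$ for $(Y,s_Y)$ and $\Phi_Z$ for $(Z,s_Z)$ give the sieve*
$$(y,z)\mapsto\Phi_Y(y)*_a\Phi_Z(z),\qquad a=s_Z(z)\bmod r,$$
*for $(Y\times Z,\ s_Y+s_Z)$.*

*Proof.* The map $(y,z)\mapsto(\Phi_Y(y),\Phi_Z(z),a)$ is a bijection $(Y\times Z)_j\to T_j(Y,Z)$. Apply Lemma 2. ∎

## 3. The bijection for cycles

Let $B(n,k)$ be the set of binary words with $n$ ones and $k$ zeros. Let $\operatorname{inv}v$ count the pairs in $v$ consisting of a one and a later zero. For $n\ge1$ and $x\in X(n,k)$, put
$$w(x)=10^{x_1}10^{x_2}\cdots10^{x_n}.$$
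This identifies $X(n,k)$ with the words of $B(n,k)$ that begin with $1$, and $\operatorname{inv}w(x)=s(x)$. We identify $X(n,k)/\sigma$ with $\mathcal N(n,k)$ through codes.

The pair $(X(n,k),s)$ has word length $n$ and step $k$. Rotating a word of $B(n,k)$ changes $\operatorname{inv}$ by $k$ or by $-n$. So $(B(n,k),\operatorname{inv})$ has word length $n+k$ and step $k$. Since $\gcd(n,k)=\gcd(n+k,k)$, Lemma 1 applies to these two pairs.

### Construction

We define maps $\Phi:X(n,k)\to\mathcal N(n,k)$ for $n\ge1$ and $\Psi:B(n,k)\to\mathcal N(n,k)$ for $n+k\ge1$, by induction on $n+k$.

Put $\Phi(0,\dots,0)=[1^n]$, and put $\Psi(v)=[v]$ if $v$ is a constant word. For $n,k\ge1$ and $x\in X(n,k)$, proceed as follows.

1. **Cut.** Write $w(x)=uv$, where $u$ has length $k$ and $v$ has length $n$. Let $r\ge1$ be the number of ones in $u$. Then $u=w(z)$ for a unique $z\in X(r,k-r)$, and $v\in B(n-r,r)$.

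2. **Recurse.** Let $\mu\in X(r,k-r)/\sigma$ be the code of $\Phi(z)$. Write $\Psi(v)=[01^{y_1}\cdots01^{y_r}]$, and let $\lambda=[y]\in X(r,n-r)/\sigma$.

3. **Interleave.** Let $a=s(z)\bmod r$ and write $\lambda*_a\mu=[(y',z')]$. Put
$$\Phi(x)=\big[\,1^{y'_1+1}0^{z'_1+1}\cdots1^{y'_r+1}0^{z'_r+1}\,\big]. \tag{3}$$

Finally, obtain $\Psi$ on $B(n,k)$ from $\Phi$ on $X(n,k)$ by the rule in Lemma 1. The two calls in step 2 have parameter sums $k$ and $n$, both less than $n+k$, so the recursion terminates.

**Theorem 4.** *$\Phi$ is a sieve for $(X(n,k),s)$, and $\Psi$ is a sieve for $(B(n,k),\operatorname{inv})$.*

*Proof.* In each base case there is one word. Its statistic is $0$ and its frequency equals its length, so the claim holds.

Let $n,k\ge1$. By Lemma 1 it suffices to treat $\Phi$. Step 1 is a bijection
$$X(n,k)\longrightarrow\bigsqcup_{r=1}^{\min(n,k)}X(r,k-r)\times B(n-r,r).$$
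Each of the $r$ ones in $u$ precedes each of the $r$ zeros in $v$, so
$$s(x)=s(z)+\operatorname{inv}v+r^2. \tag{4}$$

Fix $j$ and $r$, and for the moment also fix $z$. By (4), the condition $s(x)\equiv j\pmod n$ reads
$$\operatorname{inv}v\equiv j-s(z)-r^2\pmod n .$$
The word $v$ has length $n$. By induction and (F), the map $v\mapsto\lambda$ is therefore a bijection from the words satisfying this condition to the necklaces $\lambda$ with $\operatorname{fr}\lambda\mid j-s(z)-r^2$. Since $\operatorname{fr}\lambda$ divides $r$, the last condition is equivalent to
$$\operatorname{fr}\lambda\mid j-a .$$
It thus depends on $z$ only through $a$.

Now let $z$ vary. By induction, $z\mapsto(\mu,a)$ is a bijection from $X(r,k-r)$ to the pairs with $0\le a<r$ and $\operatorname{fr}\mu\mid a$. Hence $x\mapsto(\lambda,\mu,a)$ is a bijection from the elements of $X(n,k)_j$ with the given $r$ onto
$$T_j\big(X(r,n-r),\,X(r,k-r)\big).$$

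By Lemma 2, these triples correspond to the necklaces $[(y',z')]$ whose frequency divides $j$. By (F), formula (3) identifies those with the necklaces in $\mathcal N(n,k)$ that have exactly $r$ maximal blocks of zeros and frequency dividing $j$. Taking the union over $r$ completes the proof. ∎

### Proof of Theorem A

**Part 1** is Theorem 4 together with (1).

**Part 2.** The code of (3) has exactly $r$ nonzero entries, namely the numbers $z_i'+1$. We have $r=n$ exactly when $v=0^n$, that is, when $x_n\ge n$. In that case $z=x-nq$ and $\lambda=[0\cdots0]$. So the code of $\Phi(x)$ is the code of $\Phi(x-nq)$ with $1$ added to each entry.

If $x_n<n$, then $k=0$ or $r<n$, and the code has a zero entry. Both assertions follow.

**Part 3.** By part 2, one division reduces us to the case $x_n<n$. Then either $x=0$ or $1\le r\le n-1$. In the latter case, step 2 calls $\Phi$ once on $X(r,k-r)$ and, through $\Psi$, once on $X(n-r,r)$. The first parameters of these two calls are positive and add up to $n$. Hence the recursion tree has at most $2n-1$ nodes.

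At each node we handle only sequences of length at most $n$, since $z$ and $v$ can be read from $x$ without writing out $w(x)$. Least rotations and periods take $O(n)$ comparisons [Bo, KMP]. The matchings in Lemmas 1 and 2 can be found by scanning at most $n$ values. So each node costs $O(n)$ operations, on integers of size $O(n(n+k))$.

For the inverse, suppose we are given $j$ and a necklace whose frequency divides $j$. Subtract the least entry $m$ from all entries of its code. If the result is zero, return $mnq$. Otherwise:

* read off $r$ and $[(y',z')]$ from (3), and recover $(\lambda,\mu,a)$ by Lemma 2;
* recover $z$ recursively from $\mu$ and the residue $a$;
* recover $v$ recursively from $\lambda$ and the residue $j-s(z)-r^2$;
* return $x+mnq$, where $w(x)=w(z)v$.

The cost obeys the same bound. ∎

### Example

Take $n=k=4$ and $j=0$, a case covered by neither [BGP] nor [OP]. On $X(2,2)$, the construction gives the codes
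$$\Phi(02)=[11],\qquad \Phi(20)=\Phi(11)=[02].$$
On $B(2,2)$, the map $\Psi$ sends $0011$ and $1001$ to $[0101]$, and sends the other four words to $[0011]$. The ten divisors in $|4q|$ are mapped as follows.

| $x$ | $u$ | $v$ | $\bar\lambda$ | $\bar\mu$ | $a$ | code of $\Phi(x)$ |
|---|---|---|---|---|---|---|
| 4000 | 1000 | 0111 | 3 | 3 | 0 | [0004] |
| 0400 | 1100 | 0011 | 11 | 11 | 0 | [0202] |
| 0202 | 1100 | 1100 | 02 | 11 | 0 | [0022] |
| 2020 | 1001 | 1001 | 11 | 02 | 0 | [0103] |
| 2101 | 1001 | 0110 | 02 | 02 | 0 | [0031] |
| 1210 | 1010 | 0101 | 02 | 02 | 1 | [0013] |
| 0040 | 1110 | 0001 | 001 | 001 | 0 | [0211] |
| 1012 | 1011 | 0100 | 001 | 001 | 1 | [0121] |
| 0121 | 1101 | 0010 | 001 | 001 | 2 | [0112] |
| 0004 | 1111 | 0000 | 0000 | 0000 | 0 | [1111] |

The last column lists each element of $\mathcal N(4,4)$ once.

**Duality.** Exchanging the two colors preserves frequency. Theorem A therefore also gives a bijection between $|D_j+kq|$ on $C_n$ and $|D_j+nq|$ on $C_k$, for all $n,k\ge2$ and all $j$. This extends the coprime duality of [BGP, Remark 6.9].

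## 4. Subsets: proof of Theorem B

For $S=\{p_1<\dots<p_k\}\subseteq\{1,\dots,N\}$, let $v(S)\in B(N-k,k)$ be the word with zeros at the positions in $S$. Put $c=\binom{k+1}2$. Then
$$\operatorname{inv}v(S)=\sum_i(p_i-i)=\sum_i p_i-c .$$
Send $S$ to $\Psi(v(S))$ with the two colors exchanged. By Theorem 4, this is the bijection in the first assertion.

Let $d=\gcd(N,k)$. Every frequency in $\mathcal N(k,N-k)$ divides $d$. So the two sets of necklaces in the theorem are defined by the conditions
$$\operatorname{fr}\nu\mid\gcd(d,j-c)\qquad\text{and}\qquad\operatorname{fr}\nu\mid\gcd(d,j).$$
Since $d\mid2c$, these two greatest common divisors have the same odd part, so one divides the other. One set of necklaces therefore contains the other. If they have the same size, they coincide.

If $N$ or $k$ is odd, then $d$ is odd, so $d\mid c$ and the two conditions are identical. ∎

Thus every case of equality classified in [DE, §4] has a bijective proof.

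## 5. Arbitrary alphabets: proof of Theorem C

### Runs and falls

Let $W$ be a rotation-closed set of words of length $N$, each with exactly $c$ cyclic descents. Call the other $e=N-c\ge1$ indices *non-descents*. We define two sets of words whose letters are nonempty blocks.

* If $c\ge1$, let $W^{\rm run}$ consist of the sequences $(R_1,\dots,R_c)$ whose concatenation lies in $W$ and has its cyclic descents exactly at the ends of the blocks. Put $s_{\rm run}=-\sum_t t|R_t|$.
* Let $W^{\rm fall}$ consist of the sequences $(F_1,\dots,F_e)$ whose concatenation lies in $W$ and has its non-descents exactly at the ends of the blocks. Put $s_{\rm fall}=\binom{N+1}2+\sum_t t|F_t|$.

**Lemma 5.** *A sieve for any one of $(W,\operatorname{maj})$, $(W^{\rm fall},s_{\rm fall})$ and, when $c\ge1$, $(W^{\rm run},s_{\rm run})$ explicitly gives a sieve for the others.*

*Proof.* We check the hypotheses of Lemma 1. By (F), concatenation gives frequency-preserving bijections on necklaces.

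Modulo $N$, the major index is the sum of the cyclic descents, so it has step $c$. Rotating a sequence of $b$ blocks $(P_1,\dots,P_b)$ changes $\sum_t t|P_t|$ by $N-b|P_b|\equiv N\pmod b$. So $s_{\rm run}$ has step $-N$ and $s_{\rm fall}$ has step $N$. In all three cases, the greatest common divisor of word length and step is $d=\gcd(N,c)$. In particular, each statistic is constant modulo $d$ on each necklace.

The positions of the ends of the blocks add up to
$$\sum_t(b+1-t)|P_t|\equiv-\sum_t t|P_t|\pmod N.$$
For runs, these positions are the cyclic descents. For falls, they form the complement of the cyclic descents in $\{1,\dots,N\}$. Hence both $s_{\rm run}$ and $s_{\rm fall}$ agree modulo $N$, and so modulo $d$, with the major index of the concatenation. ∎

**Theorem 6.** *If $W$ is the set of all words of a given type, then $(W,\operatorname{maj})$ has an explicit sieve.*

*Proof.* The set $W$ is rotation-closed. We use induction on the number of distinct letters. If there is only one, then $W$ consists of a single constant word and the claim is clear.

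Otherwise, let $m$ be the largest letter, $\alpha$ its multiplicity, and $c\ge1$ the number of cyclic descents. Deleting all copies of $m$ from words of $W$ gives words of one fixed type. Let $U$ be the set of all words of that type. Say they have length $M$, with $c'$ cyclic descents and $e=M-c'$ non-descents. Put $\delta=c-c'$.

Consider inserting a nonempty block of $m$'s into a gap between cyclically consecutive letters of $u\in U$. Afterwards that gap contains exactly one cyclic descent, at the end of the block. So the number of cyclic descents rises by one if the gap was a non-descent, and is otherwise unchanged. Thus $W$ consists of the words obtained from $U$ by inserting $\alpha$ copies of $m$ so that exactly $\delta$ non-descent gaps are occupied. In particular, $0\le\delta\le\min(\alpha,e)$.

Let $V$ be the rotation-closed set of words obtained from $U$ by inserting a single $m$ into each of $\delta$ non-descent gaps, and nothing else. Its words have length $M+\delta$, with $c$ cyclic descents and $e$ non-descents.

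*From $U$ to $V$.* The non-descent gaps are the gaps just before the falls. Inserting $m$ into such a gap extends the following fall by one letter. This gives a bijection commuting with rotation:
$$U^{\rm fall}\times B(\delta,e-\delta)\longrightarrow V^{\rm fall},\qquad (F,z)\longmapsto F'=(m^{z_1}F_1,\dots,m^{z_e}F_e).$$
We have
$$\operatorname{inv}z=e\delta-\sum_t tz_t-\binom\delta2,\qquad \binom{M+\delta+1}2=\binom{M+1}2+M\delta+\binom{\delta+1}2 .$$
Combining these gives
$$s_{\rm fall}(F')=s_{\rm fall}(F)-\operatorname{inv}z+\delta(M+e+1).$$
The frequency of $[(F,z)]$ divides $\delta$, the number of ones in $z$. It therefore divides the last term.

By induction and Lemma 5, $(U^{\rm fall},s_{\rm fall})$ has a sieve. By Theorem 4 and (S), so does $(B(\delta,e-\delta),-\operatorname{inv})$. Corollary 3 and (S) give a sieve for $(V^{\rm fall},s_{\rm fall})$. Lemma 5 then gives one for $(V^{\rm run},s_{\rm run})$.

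*From $V$ to $W$.* The remaining $\alpha-\delta$ copies of $m$ may be distributed freely among the $c'$ descent gaps and the $\delta$ occupied non-descent gaps. These are precisely the places where the $c$ runs of a word of $V$ end. We obtain another bijection commuting with rotation:
$$V^{\rm run}\times X(c,\alpha-\delta)\longrightarrow W^{\rm run},\qquad(R,y)\longmapsto R'=(R_1m^{y_1},\dots,R_cm^{y_c}).$$
Its inverse deletes all $m$'s in descent gaps, and all but one in each occupied non-descent gap. Here
$$s_{\rm run}(R')=s_{\rm run}(R)-s(y).$$
Theorem 4, (S) and Corollary 3 give a sieve for $(W^{\rm run},s_{\rm run})$. Lemma 5 gives one for $(W,\operatorname{maj})$. ∎

### Proof of Theorem C

Let $\Theta$ be the sieve of Theorem 6, applied within each type. Given $w$, choose $j\in\{1,\dots,N\}$ with $j\equiv\operatorname{maj}w\pmod N$. The frequency $f$ of $\Theta(w)$ divides $j$. Let $\varphi(w)$ be the $(j/f)$-th smallest word in $\Theta(w)$. Then $\operatorname{flex}\varphi(w)=j$.

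A necklace contains exactly one word of flex $j$ if its frequency divides $j$, and none otherwise. Since $\Theta$ is a sieve, $\varphi$ is a bijection on the words of each type.

The recursion in Theorem 6 has at most $N$ stages. Each stage makes one call to the next stage, one call each to $\Phi$ and $\Psi$ on words of length at most $N$, and a bounded number of applications of Lemmas 1 and 2. Each stage therefore costs $O(N^2)$ operations, and the total is $O(N^3)$. ∎

### The Kraśkiewicz–Weyman identity

The RSK correspondence sends a word $w$ to a pair $(P,Q)$ of tableaux of the same shape. Here $P$ is semistandard with the content of $w$, and $Q$ is standard with the descent set of $w$. Composing RSK with the inverse of $\Theta$ on the words with $\operatorname{maj}\equiv j\pmod N$ gives a bijective proof of
$$\sum_{\substack{\nu\text{ of length }N\\ \operatorname{fr}\nu\,\mid\, j}}\mathbf x^{\operatorname{content}(\nu)}=\sum_{\lambda\vdash N}\#\{Q\in\operatorname{SYT}(\lambda):\operatorname{maj}Q\equiv j\ (\mathrm{mod}\ N)\}\; s_\lambda(\mathbf x),$$
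where $s_\lambda$ is the Schur function. This is the necklace form of the Kraśkiewicz–Weyman theorem [KW]. For $j=1$ it is the Schur expansion of the character of the degree-$N$ part of the free Lie algebra. The reduction through RSK is due to Ahlbach and Swanson [AS2], and Theorem C supplies the bijection that their argument lacked.
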